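\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newcommand{\ve}{\varepsilon}
\def\qed{\hfill$\Box$}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Finsler fillings of the circle by surfaces of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov's filling area conjecture says that the hemisphere has the least area
among the orientable Riemannian surfaces that fill a circle without creating
shortcuts. Ivanov proved that among discs the hemisphere remains optimal when
arbitrary Finsler metrics, reversible or not, compete with their
Holmes--Thompson area. We show that this theorem does not extend to other
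surfaces. It fails on every non-orientable surface and on every orientable
surface of large enough genus.

The construction also answers, for norms that need not be symmetric, two
questions of Burago and Ivanov. Flat regions in a normed space need not
minimize the Holmes--Thompson area among oriented surfaces with the same
boundary. In every dimension $n\ge3$, a Finsler torus can have smaller volume
than the flat torus given by its stable norm.
\end{abstract}

\section{Introduction}

In this paper a {\em norm} is a positively homogeneous, subadditive function
that is positive away from the origin. It is {\em symmetric} if it takes equal
values on opposite vectors. A {\em Finsler metric} $F$ on a manifold is a
smooth family of strongly convex norms on the tangent spaces, and it is
{\em reversible} if these norms are symmetric. The distance $d_F(x,y)$ is the
infimum of the lengths of the paths from $x$ to $y$. The {\em dual ball} at a
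point consists of the covectors $\xi$ with $\xi\le F$. The
{\em (Holmes--Thompson) volume} of $F$ is the symplectic volume of the union of
the dual balls, divided by the volume of the Euclidean unit ball. Thus on a
surface we integrate the area of the dual ball in local coordinates and divide
by $\pi$. For a Riemannian metric this gives the usual area.

A {\em filling} of the circle is a compact connected surface with a Finsler
metric $F$, whose boundary is the circle $\R/2\pi\Z$, such that $d_F(x,y)$ is
the usual arc distance for all boundary points $x$ and $y$. The unit hemisphere
is a filling of area $2\pi$.

Gromov \cite{Gr} conjectured that no orientable Riemannian filling has smaller
area, and he derived this for discs from Pu's inequality. The case of genus one
is due to Bangert, Croke, Ivanov and Katz \cite{BCIK}. For Finsler metrics the
following is known; the first case is due to Ivanov and the second to
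Cossarini.

\begin{thm}[\cite{Iv,Co}]\label{known}
A filling of the circle has area at least $2\pi$ if it is a disc, or if it is a
M\"obius band with a reversible metric.
\end{thm}

The Finsler filling area problem asks whether the bound holds with no
assumption on the topology. Cossarini \cite{Co} studies this problem and
discretizes both reversible and non-reversible metrics. Our main result gives a
negative answer.

\begin{thm}\label{main}
Let $M$ be a compact connected surface with one boundary component.
\begin{description}
\item[(i)] If $M$ is non-orientable, then for every $\ve>0$ some Finsler metric
makes $M$ a filling of the circle of area less than $7\pi/4+\ve$.
\item[(ii)] If $M$ is orientable and its genus is large enough, then some
Finsler metric makes $M$ a filling of the circle of area less than
$2\pi-10^{-6}$.
\end{description}
\end{thm}

A related problem goes back to Busemann, see \cite{BES}: do flat regions in a
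normed space minimize volume? Here the volume of a Lipschitz map $\psi$ into a
normed space is that of the possibly degenerate metric $\|d\psi(\cdot)\|$.
Burago and Ivanov \cite{BI} proved that a flat two-dimensional disc has the
least area among discs with the same boundary, and that this fails among chains
with {\em rational\/} coefficients. They left open the case of surfaces of
higher genus, and also the case of balls of higher dimension. For general norms
we settle both.

\begin{thm}\label{flat}
\begin{description}
\item[(i)] Some finite-dimensional normed space contains a parallelogram $D$
whose boundary is spanned, with multiplicity one, by a piecewise linear map of
a compact orientable surface with area less than that of $D$.
\item[(ii)] For every $n\ge3$ there are a finite-dimensional normed space $Y$,
an $n$-dimensional parallelepiped $B\subset Y$, and a piecewise linear map
$\psi:B\to Y$ that is the identity on $\partial B$ and has volume less than
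that of $B$.
\end{description}
\end{thm}

The proof for discs in \cite{BI} passes through tori. A Finsler metric $F$ on
the torus $T^n$ lifts to a periodic metric on $\R^n$. Its {\em stable norm}
$F_\infty(v)=\lim_{s\to\infty}d_F(0,sv)/s$ defines a flat metric on $T^n$.
Burago and Ivanov proved that $\vol(T^n,F)\ge\vol(T^n,F_\infty)$ for $n=2$, and
raised the corresponding volume growth problem in higher dimensions.

\begin{thm}\label{tori}
For every $n\ge3$ there is a Finsler metric $F$ on $T^n$ with
$\vol(T^n,F)<\vol(T^n,F_\infty)$.
\end{thm}

All our examples are non-reversible. The three problems are also studied under
the assumption of reversibility, and we do not settle these versions, nor
Gromov's Riemannian conjecture.

Our approach comes from the paper of Mohar, Simonyi and Tardos \cite{MST} on
local colorings of quadrangulations. They show that a lower bound valid on the
projective plane survives up to non-orientable genus four and fails from genus
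five on. Their examples are found inside the universal target of the problem,
the graph $U(m,3)$. They choose a collection of faces in this graph and check
that the faces fit together. The required coloring is then inherited from the
target, and the genus is only determined afterwards. We do the same in a
universal target for fillings, where the absence of shortcuts is inherited.

The target is a non-symmetric version of the function space used by Gromov
\cite{Gr}. The cells we choose in it mostly have triangular dual balls, as in
Cossarini's discretization. The fact that a multiple of a curve may be spanned
more cheaply than by repeating a disc is due to Burago and Ivanov; we need an
explicit form of it and prove one. The new step is to pass from one copy of the
circle to many copies of another curve with almost no loss of area.

Section~\ref{sec:univ} describes the universal space and its cells. In
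Section~\ref{sec:ann} we construct two annuli and prove
Theorem~\ref{main}(i). In Section~\ref{sec:mult} we span multiple curves and
prove Theorem~\ref{main}(ii). Theorems~\ref{flat} and \ref{tori} are deduced in
Sections~\ref{sec:flat} and \ref{sec:tori}. Two questions are raised in
Section~\ref{sec:last}.

\section{The universal space}\label{sec:univ}

Fix $m>0$. Let $X$ be the space of continuous functions $f:\R/m\Z\to\R$ of mean
zero, with the non-symmetric norm
$$\|f\|=\max_t f(t).$$
Up to isometry, $X$ does not depend on $m$. We regard any continuous function
on $\R/m\Z$ as a point of $X$ by subtracting its mean. The {\em round curve} of
length $L$ is the closed curve
$$x\mapsto \frac Lm\dist(\,\cdot\,,x),\qquad x\in\R/m\Z .$$
It is a distance preserving map from the circle of length $L$ to $X$.

A {\em patch} consists of a convex polygon $\Omega\subset\R^2$, a Lipschitz map
$\phi:\Omega\to X$, and a continuous family of compact convex sets $K_p$ of
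covectors, $p\in\Omega$, subject to the following condition. For every $t$, the
function $\phi_t(p)=\phi(p)(t)$ satisfies $d\phi_t(p)\in K_p$ for almost all
$p$. The {\em weight\/} of the patch is
$$2\int_\Omega|K_p|\,dp,$$
where $|\cdot|$ denotes Lebesgue measure. Since the functions $\phi_t$ average
to zero, each $K_p$ contains the origin. Subtracting a smooth function of $p$
from all the $\phi_t$ only translates the sets $K_p$. We may therefore compute
weights before subtracting the mean, provided that the mean is smooth in $p$.

A {\em spanning surface} of a closed curve $\gamma$ is a compact connected
surface glued from finitely many patches, such that their maps agree along the
glued sides and the boundary is mapped as $\gamma$. Its weight is the sum of
the weights of the patches. Multiplying the map by $\lambda>0$ multiplies the
weight by $\lambda^2$.

\begin{lem}\label{metric}
Suppose that the round curve of length $2\pi$ has a spanning surface $M$ of
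weight $w$, and let $\ve>0$. Then some Finsler metric makes $M$ a filling of
area less than $w/(2\pi)+\ve$. The same is true for every surface obtained from
$M$ by adding handles or crosscaps.
\end{lem}

\proof Triangulate the patches and give $M$ a smooth structure in which the
triangles are smooth. Let $\phi:M\to X$ be the glued map, and let $h_p$ be the
support function of $K_p$.

Inside the triangles we approximate $h_p$ closely from above by Finsler
metrics. In a thin neighborhood of the edges we use a fixed Riemannian metric
that dominates all the $h_p$. Near $\partial M$ we take this metric to be
$A\sqrt{d\theta^2+dr^2}$, where $\theta$ is the boundary parameter and $A\ge1$
is a constant. A partition of unity combines these into a Finsler metric
$F\ge h$. If the approximation is close and the neighborhood is thin, the area
of $F$ is less than $w/(2\pi)+\ve$.

Attach a thin collar to $\partial M$, in which $A$ decreases to $1$, and extend
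$\phi$ to the collar independently of $r$. The bound on the area is kept if the
collar is thin enough. Each $\phi_t$ is Lipschitz and satisfies $d\phi_t\le F$
almost everywhere. Hence
$$d_F(x,y)\ge\max_t\bigl(\phi_t(y)-\phi_t(x)\bigr)=\|\phi(y)-\phi(x)\|.$$
For boundary points the right side is the arc distance. Paths along the
boundary give the opposite inequality, so we have a filling.

Now let $M'$ be obtained by adding handles or crosscaps inside a disc of radius
$\delta$. Take a smooth map $M'\to M$ that is the identity outside this disc.
Choose a metric on $M'$ that dominates the pull-back of $F$ and equals $F$
outside the disc. It creates no shortcuts. If we obtain the map and the new
part of the metric by scaling down a fixed model, the area grows by
$O(\delta^2)$. \qed

\bigskip

Most of our patches are described by moving arcs. A {\em configuration} of
{\em mass} $k$ is a union $A\subset\R/m\Z$ of finitely many arcs with disjoint
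interiors and total length $k$. Arcs of length zero are allowed. We identify
$A$ with the point of $X$ whose derivative is ${\bf 1}_A-k/m$. We write
$\langle x;a\rangle$ for the arc $[x,x+a]$.

Consider a family of configurations of constant mass whose arcs $[l_i,r_i]$
have endpoints
$$l_1\le r_1\le l_2\le\dots\le r_s\le l_1+m$$
that are affine functions of the parameters. The {\em labels} of the family are
the partial sums of the sequence
$$-dl_1,\ dr_1,\ -dl_2,\ dr_2,\ \dots,\ -dl_s,\ dr_s .$$
The last label is zero because the mass is constant.

\begin{lem}\label{labels}
Such a family, parametrized by a convex polygon $\Omega$, is a patch of weight
$2|K|\,|\Omega|$, where $K$ is the convex hull of its labels.
\end{lem}

\proof The configuration $A$ is represented by the periodic function that
equals $|A\cap[l_1,t]|-kt/m$ for $l_1\le t\le l_1+m$. For fixed $t$ this is a
piecewise affine function of the parameters. Its differential is
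$\sum_{j<i}(dr_j-dl_j)-dl_i$ when $t$ lies in the $i$th arc, and
$\sum_{j\le i}(dr_j-dl_j)$ when $t$ lies in the gap after this arc. These are
the labels. The mean over $t$ is a polynomial in the parameters. \qed

\bigskip

We call such a family with one parameter a {\em track}. Its labels are real
numbers. The {\em size} of the track is the difference between its largest and
smallest label, multiplied by the length of the parameter interval. A constant
path can be described without moving arcs, so it is a track of size zero. The
closed track
$$C(k,m):\quad x\mapsto\langle x;k\rangle,\qquad x\in\R/m\Z,$$
has labels $-1$ and $0$, and so its size is $m$.

\begin{lem}\label{cone}
Let $\sigma$ be a track of mass $k$ and size $\lambda$, and let $A_0$ be a
configuration of mass $k$. The cone $(s,\tau)\mapsto(1-\tau)A_0+\tau\sigma(s)$,
$0\le\tau\le1$, formed in the vector space $X$, is a patch of weight at most
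$k\lambda$.
\end{lem}

\proof Parametrize $\sigma$ by $[0,1]$, and call the cone $\phi$. By the
computation in Lemma~\ref{labels}, the derivatives $\partial_s\phi_t$ lie in an
interval of length $\tau\lambda$. The derivatives $\partial_\tau\phi_t$ lie in
the range of the function $\sigma(s)-A_0$. Two values of this function differ
by $|\sigma(s)\cap I|-|A_0\cap I|$ for some arc $I$, so its range has length at
most $k$. Both intervals depend continuously on $(s,\tau)$. Taking their
product for $K_{(s,\tau)}$, we get weight at most
$2\int_0^1k\tau\lambda\,d\tau=k\lambda$. \qed

\section{Two annuli}\label{sec:ann}

The first annulus leads from a round curve to $C(k,m)$.

\begin{lem}\label{outer}
Let $0<k<m/2$ and $L=m-k$. The round curve of length $L$ and the curve $C(k,m)$
bound an annulus of weight $L^2-kL$.
\end{lem}

\proof Put $b=L/m$. For $k/m\le q\le b$ let $g_q$ be the $m$-periodic function
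with
$$g_q(u)=\min\{bu,\ q(m-u)\}\qquad(0\le u\le m).$$
Define $\phi_t(x,q)=g_q(t-x)$ for $x\in\R/m\Z$. For $q=b$ this is the round
curve of length $L$. For $q=k/m$ the function $g_q$ has slope $1-k/m$ on
$[0,k]$ and slope $-k/m$ elsewhere, so we get $C(k,m)$.

On the rising part of $g_q$ we have $d\phi_t=-b\,dx$. On the falling part we
have $d\phi_t=q\,dx+(m-u)\,dq$, where $0\le m-u\le mb/(b+q)$. All these
covectors lie in a triangle with base $mb/(b+q)$ and height $b+q$, whose area
is $mb/2=L/2$. The weight is therefore $L\cdot m\cdot(b-k/m)=L^2-kL$. \qed

\bigskip

The second annulus creates multiplicity. Let $N\ge2$ be an integer. We view a
function on $\R/(m/N)\Z$ as a periodic function on $\R/m\Z$. This identifies a
configuration of mass $k/N$ on the short circle with its preimage on the long
circle, which has mass $k$. Patches and their weights are not affected.

\begin{lem}\label{inner}
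For $0<k<m$, the curve $C(k,m)$ and the curve $C(k/N,m/N)$ traversed $N$ times
bound an annulus of weight $km(1-1/N)$.
\end{lem}

\proof We use configurations of $N$ arcs, separated by $N$ gaps of the fixed
length $g=(m-k)/N$. For $x\in\R/m\Z$ and $0\le a\le k/N$, let one arc have
length $k-(N-1)a$ and right endpoint $x$, and let the other arcs have length
$a$. For $a=0$ we get $C(k,m)$, with its parameter shifted. For $a=k/N$ the
arcs are equal and equally spaced. As $x$ goes once around $\R/m\Z$, this
configuration goes $N$ times around $C(k/N,m/N)$.

The gaps start at the points $x+i(g+a)$, $0\le i<N$. The two ends of a gap have
the same differential, so they cancel in the partial sums. Hence, after a
common translation, the label is $0$ on every arc and $dx+i\,da$ on the $i$th
gap. The convex hull of the labels is the triangle with vertices $0$, $dx$ and
$dx+(N-1)\,da$, of area $(N-1)/2$. By Lemma~\ref{labels} the weight is
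$(N-1)\cdot m\cdot k/N$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}(i):}
Take $k=\pi$, $m=3\pi$ and $N=2$, so that $L=2\pi$. Glue the annuli of
Lemmas~\ref{outer} and \ref{inner} along $C(k,m)$. The inner boundary traverses
a curve twice, so we may identify its points $x$ and $x+m/2$. This gives a
M\"obius band spanning the round curve of length $2\pi$. Its weight is
$2\pi^2+3\pi^2/2=7\pi^2/2$. Every non-orientable surface with one boundary
component is a M\"obius band with crosscaps added, so Lemma~\ref{metric}
completes the proof. \qed

\medskip

{\em Remark 1.} For the round curve of length $L$, the hemisphere corresponds
to weight $L^2$. By Lemma~\ref{outer}, to beat it we have to span $C(k,m)$ with
weight less than $kL=km-k^2$. The annulus of Lemma~\ref{inner} followed by a
cone has weight at most $km(1-1/N)+km/N=km$. So passing to multiplicity $N$
loses at most $k^2$, however large $m$ is. In the next section we use the
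multiplicity to gain an amount proportional to $m$. \hfill$\Diamond$

\section{Multiple curves}\label{sec:mult}

We now treat oriented patches as $2$-chains and tracks as $1$-chains. Paths may
be subdivided, a reversed path counts with a minus sign, and constant paths
count as zero. Suppose that part of the boundary of a patch occurs in a
$1$-cycle. To {\em push} the cycle across the patch means to replace this part
by the rest of the boundary. The old and the new cycle then differ by the
boundary of the suitably oriented patch.

\begin{lem}\label{grid}
Let $N$ and $J$ be positive integers, and let $\mu=J(4N+4)$. The cycle
$N\cdot C(2,\mu)$ is the boundary of a sum of oriented patches of total weight
at most
$$2N\mu-JN(N-16).$$
\end{lem}

\proof The cycle has size $N\mu$. Put $z=2N+2$ and cut $\R/\mu\Z$ into $J$
blocks of length $2z$. We modify the cycle in three steps, which we describe
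for the block $[0,2z]$. They involve only the $N$ copies of each of the two
tracks
\begin{equation}\label{tracks}
x\mapsto\langle x;2\rangle,\qquad y\mapsto\langle z+y;2\rangle
\qquad(0\le x,y\le2N).
\end{equation}
The total size of these copies is $4N^2$. Below, $i$ and $j$ range over the $N$
odd integers between $0$ and $2N$. We write
$$P(x,y)=\langle x;1\rangle\cup\langle z+y;1\rangle
\qquad(0\le x,y\le2N),$$
and use $P$ to identify paths in the square $[0,2N]^2$ with paths in $X$.

\medskip
{\em Step 1.} For $1\le a\le2$ define
$$H_j(x,a)=\langle x;a\rangle\cup\langle z+j;2-a\rangle,\qquad
V_i(y,a)=\langle i;2-a\rangle\cup\langle z+y;a\rangle .$$
The labels of $H_j$ are $-dx$, $da$ and $0$. Those of $V_i$ are $0$, $-da$ and
$-da-dy$. In both cases they span a triangle of area $1/2$, so each of these
$2N$ patches has weight $2N$.

At $a=2$ the patches give the tracks (\ref{tracks}). Push one copy of the first
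track across each $H_j$, and one copy of the second across each $V_i$. At $a=1$
we obtain the horizontal lines $y=j$ of the square, directed to the right, and
the vertical lines $x=i$, directed upwards. Each patch also contributes two
lateral sides of size $1$. This step uses weight $4N^2$ and creates lateral
sides of total size $4N$.

\medskip
{\em Step 2.} The $2N$ lines form a grid, which is the sum over all $i$ and $j$
of the two paths
$$(i-1,j)\to(i,j)\to(i,j+1),\qquad (i,j-1)\to(i,j)\to(i+1,j).$$
Push each of these paths across the triangle that it spans. It is replaced by a
segment with direction vector $(1,1)$. The labels of $P$ are $-dx$, $-dy$ and
$0$, so each triangle has weight $1/2$. This step uses weight $N^2$.

The $2N^2$ new segments cover, exactly once, the chords of the square that lie
on the lines $y=x+c$ with $c$ odd and $|c|<2N$. There are $2N$ such chords.
Their projections to the $x$-axis have total length $2N^2$.

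\medskip
{\em Step 3.} For each chord define
$$E_c(x,a)=\langle x;a\rangle\cup\langle z-1;1-a\rangle\cup
\langle z+x+c;a\rangle\cup\langle2z-1;1-a\rangle,$$
where $0\le a\le1$ and $x$ runs over the projection of the chord. The four arcs
have disjoint interiors and occur in the order shown. The labels are
$$-dx,\ da,\ da,\ 0,\ -dx,\ da,\ da,\ 0 .$$
They go twice around the same triangle of area $1/2$. Hence the patches $E_c$
have total weight $2N^2$.

At $a=1$ the patch $E_c$ gives the chord, and at $a=0$ it is constant. Push
each chord across its patch. The chord disappears and leaves two lateral sides.
On these sides $x$ is fixed and the labels are $0$ and $da$, so each has size
$1$. This step creates lateral sides of total size $4N$.

\medskip
In one block we have used weight $7N^2$, removed tracks of total size $4N^2$,
and added tracks of total size $8N$. Different blocks use disjoint parts of the
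original cycle. After all $J$ blocks are treated, we have a cycle of tracks of
mass $2$ whose total size is $N\mu-J(4N^2-8N)$. Take the cones over these
tracks with a common apex. Their radial sides cancel because the tracks form a
cycle. By Lemma~\ref{cone}, the total weight of all the patches is at most
$$7JN^2+2\bigl(N\mu-J(4N^2-8N)\bigr)=2N\mu-JN(N-16).$$
\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}(ii):}
Take $N=32$ and $J=9$, and set
$$\mu=J(4N+4)=1188,\quad k=2N=64,\quad m=N\mu=38016,\quad L=m-k=37952.$$
Lemma~\ref{outer} gives an annulus from the round curve of length $L$ to
$C(k,m)$. Lemma~\ref{inner} gives an annulus from $C(k,m)$ to
$N\cdot C(2,\mu)$. Lemma~\ref{grid} spans the last cycle. Together these form a
sum of oriented patches whose boundary is the round curve, taken once. Its
weight is at most
$$(L^2-kL)+(km-2m)+\bigl(2m-JN(N-16)\bigr)=L^2+k^2-4608=L^2-512.$$

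It remains to assemble a surface. After subdivision, the non-constant sides
other than the outer boundary of the first annulus fall into pairs. The two
sides in a pair trace the same path in opposite directions, and we glue them.
We fold each constant side at its midpoint and glue its two halves. Gluing
polygons along pairs of sides always produces a surface. Here the surface is
oriented, and its only boundary is the outer boundary of the first annulus.
Discard any closed components.

We have an orientable spanning surface of the round curve of length $L$.
Scaling by $2\pi/L$ gives one for the round curve of length $2\pi$, of weight
at most
\begin{equation}\label{gain}
4\pi^2(1-512/L^2).
\end{equation}
As $2\pi\cdot512/L^2>2\cdot10^{-6}$, Lemma~\ref{metric} proves the statement
for this surface and for all orientable surfaces of larger genus. \qed

\medskip

{\em Remark 2.} By Theorem~\ref{known} this surface is not a disc. Handles are
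created in Step~2, where the horizontal and vertical lines are cut and
reconnected at each of their $N^2$ crossings. \hfill$\Diamond$

\section{Flat regions in normed spaces}\label{sec:flat}

In this section $m=2\pi$. The functions $\cos t$ and $\sin t$ span a Euclidean
plane in $X$. We join a large circle in this plane to the round curve.

\begin{lem}\label{euclid}
For $R>1$, the circle $x\mapsto R\sin(\,\cdot-x)$ and the round curve of length
$2\pi$ bound an annulus of weight at most $2\pi^2R^2-4\pi^2+O(1/R)$.
\end{lem}

\proof For $1\le s\le R$ let
$$g_s(u)=\int_0^u\max\{-s,\min\{s,R\cos v\}\}\,dv,$$
and put $\phi_t(x,s)=g_s(t-x)$. The function $g_s$ is odd and $2\pi$-periodic,
and $g_R(u)=R\sin u$. We have $|\partial_x\phi_t|\le s$ and
$|\partial_s\phi_t|\le\arccos(s/R)$. Using the corresponding rectangles, we get
an annulus of weight
$$16\pi\int_1^Rs\arccos(s/R)\,ds=2\pi^2R^2-4\pi^2+O(1/R).$$
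Here we used that the integral over $[0,R]$ is $\pi R^2/8$, while the integral
over $[0,1]$ is $\pi/4+O(1/R)$.

Let $h(u)=\int_0^u\sgn(\cos v)\,dv$. The translates of $h$ form the round curve
of length $2\pi$. Both $g_1$ and $h$ have slopes in $[-1,1]$, and
$\max|g_1-h|=O(1/R)$. Linear interpolation between their translates is
therefore an annulus of weight $O(1/R)$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{flat}(i):}
Attach the annulus of Lemma~\ref{euclid} to the orientable spanning surface
whose weight is bounded by (\ref{gain}). For large $R$ we obtain an orientable
spanning surface $\phi:M\to X$ of the Euclidean circle of radius $R$, with
weight $w<2\pi^2R^2$.

For an integer $r\ge3$, let $Y_r$ be the space of vectors in $\R^r$ with
coordinate sum zero, normed by the largest coordinate. Map $X$ linearly to
$Y_r$ by evaluating at $r$ equally spaced points and subtracting the average.
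Let $\psi$ be the composition of $\phi$ with this map. For almost every $p$,
the dual ball of $\|d\psi(\cdot)\|$ at $p$ lies in a translate of $K_p$. Hence
$\psi$ has area at most $w/(2\pi)<\pi R^2$, for every $r$.

The Euclidean disc of radius $R$ is mapped onto a flat disc $D_r\subset Y_r$.
The dual ball of its plane is a regular $r$-gon inscribed in the unit circle,
so the area of $D_r$ tends to $\pi R^2$. Fix $r$ so large that this area
exceeds $w/(2\pi)$.

Choose a parallelogram $D$ in the same plane with $D_r$ in its interior, and
extend $\psi$ by the identity on $D\setminus D_r$. The extended map spans
$\partial D$ and has smaller area than $D$. The area is the integral of a
continuous function of $d\psi$. It therefore changes arbitrarily little if we
mollify $\psi$ away from the boundary and then interpolate linearly on a
suitable fine triangulation. \qed

\bigskip

In dimension at least three the topology of a competitor can be removed at no
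cost. The argument for this in the second half of the next proof is due to
Gromov \cite{Gr} and White \cite{Wh}.

\bigskip
\noindent{\bf Proof of Theorem~\ref{flat}(ii):}
Part (i) gives a polyhedral $2$-chain $S$ in $Y_r$ with integer coefficients,
with $\partial S=\partial D$, and with smaller area than $D$. Choose a
polyhedral $3$-chain $W$ with integer coefficients and $\partial W=S-D$. Give
$Y=Y_r\times\R^{n-2}$ the norm $\|v\|+\sum|u_i|$ for $(v,u)\in Y$. Put
$Q=[0,H]^{n-2}$ and $B=D\times Q$, and consider the $n$-chain
$$Z=B+\partial(W\times Q)=S\times Q-W\times\partial Q .$$
It has the same boundary as $B$.

The dual ball of a sum of two norms is the product of their dual balls. So the
volumes of $S\times Q$ and $D\times Q$ are the areas of $S$ and $D$ multiplied
by $c_nH^{n-2}$, for a constant $c_n>0$. The volume of $W\times\partial Q$ is
$O(H^{n-3})$. For large $H$, therefore, $Z$ has smaller volume than $B$.

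Triangulate a large simplex in $Y$ so that $B$ and $Z$ are simplicial. Write
$Z=\sigma_1+\dots+\sigma_s$ as a sum of oriented $n$-simplices, repetitions
allowed, whose volumes add up to less than $\vol B$. Let $T$ be the
$(n-1)$-skeleton of the triangulation. It is $(n-2)$-connected and $n\ge3$, so
Hurewicz's theorem gives $\pi_{n-1}(T)\cong H_{n-1}(T)$. Thus the relation
$\partial B=\sum\partial\sigma_i$ also holds in $\pi_{n-1}(T)$.

Choose $s$ disjoint small $n$-simplices in the interior of $B$. Map the $i$th
of them affinely onto $\sigma_i$, preserving orientation, and map $\partial B$
by the identity. By the relation in $\pi_{n-1}(T)$, this map extends over the
rest of $B$ with values in $T$. By relative simplicial approximation the
extension can be taken piecewise linear. The part that is mapped into $T$ has
volume zero, so the resulting map $\psi$ has volume
$\sum\vol\sigma_i<\vol B$. \qed

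\section{Finsler tori}\label{sec:tori}

\noindent{\bf Proof of Theorem~\ref{tori}:}
Take $Y$, $B$ and $\psi$ from Theorem~\ref{flat}(ii). After a translation, $B$
is a fundamental domain of a lattice $\Lambda$ in an $n$-dimensional subspace
$E\subset Y$. As $\psi$ is the identity on $\partial B$, it extends to a
piecewise linear map $E\to Y$ with $\psi(x+\lambda)=\psi(x)+\lambda$ for all
$\lambda\in\Lambda$.

The piecewise constant metric $\|d\psi(\cdot)\|$ descends to $T^n=E/\Lambda$,
where it has volume less than $\vol B$. As in the proof of Lemma~\ref{metric},
it is dominated by a Finsler metric $F$ that still satisfies
$\vol(T^n,F)<\vol B$. On $E$ we have $d_F(x,y)\ge\|\psi(y)-\psi(x)\|$, and
$\psi(x)-x$ is bounded. Hence $F_\infty(v)\ge\|v\|$ for all $v\in E$. A larger
norm has a larger dual ball, so
$$\vol(T^n,F_\infty)\ge\vol B>\vol(T^n,F).$$
\qed

\section{Concluding remarks}\label{sec:last}

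Theorems~\ref{known} and \ref{main} decide whether the bound $2\pi$ holds for
all Finsler fillings of a given topological type, except for finitely many
orientable surfaces. Adding a handle does not increase the infimum of the area,
so there is a threshold genus at which the bound starts to fail. In the
coloring problem of \cite{MST} the threshold is known exactly. Our construction
uses thousands of cells, and we have not tried to optimize it.

\begin{quest}
What is the smallest genus of an orientable Finsler filling of the circle with
area less than $2\pi$? In particular, is there such a filling of genus one?
\end{quest}

The lack of symmetry is essential in Lemma~\ref{inner}. Suppose that a
reversible annulus of area less than $2\pi$ joined the circle to a doubly
traversed curve, and that identifying the two traversals created no shortcuts.
This would give a M\"obius band contradicting Cossarini's part of
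Theorem~\ref{known}. A reversible counterexample along our lines would
therefore need another way to create multiplicity.

\begin{quest}
Does every reversible Finsler filling of the circle have area at least $2\pi$?
\end{quest}

\end{document}
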